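\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphlem}{Lemma}
\renewcommand{\thealphlem}{\Alph{alphlem}}
\newcommand{\KG}{{\rm KG}}
\newcommand{\SG}{{\rm SG}}
\newcommand{\ex}{{\rm ex}}

\begin{document}
\begin{center}
{\Large\bf On the Chromatic Number of Matching Graphs:\\[1mm] A Short Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Alishahi and Hajiabolhassan (2015) generalized Schrijver's Theorem by computing the chromatic number of the matching graph $\KG(G,rK_2)$ for a large family of connected graphs $G$. Their proof estimates alternating Tur\'an numbers through a case analysis based on the Tutte--Berge Formula. We give a short proof of their theorem, under a slightly weaker degree hypothesis. Once the surplus edges at the vertices of largest degree are deleted from an Eulerian tour, the remaining cyclic order yields a homomorphism from a Schrijver graph to $\KG(G,rK_2)$, and this gives the exact lower bound. As a supplement, a greedy argument determines the chromatic number whenever $G$ has $r-1$ vertices of degree at least $5r^3$.
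\end{abstract}

\section{Introduction}
For a graph $G$, the vertices of the {\it matching graph} $\KG(G,rK_2)$ are the matchings of $G$ with $r$ edges, and two of them are adjacent when they have no edge in common. If $G$ is itself a matching, this is a Kneser graph, whose chromatic number was found by Lov\'asz~\cite{Lov}. If $G$ is a cycle, it is a Schrijver graph~\cite{Sch}. The main theorem of Alishahi and Hajiabolhassan~\cite[Theorem~1]{AH} extends Schrijver's result from cycles to a large family of connected graphs. For these graphs, $\chi(\KG(G,rK_2))$ equals the number of edges of $G$ minus the sum of its $r-1$ largest degrees.

The proof in~\cite{AH}, the only earlier one known to us, relies on the altermatic and strong altermatic numbers~\cite{AHalt,AHtur}. It orders the edges along an Eulerian tour, colors some of them alternately red and blue, and applies the Tutte--Berge Formula to the two colored subgraphs. There are four cases, according to which of two hypotheses holds and whether one of the $r-1$ largest degrees is odd.

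We take the upper bound and the Eulerian ordering from~\cite{AH}. The new step is to delete edges from this ordering until the $r-1$ largest degrees all equal one even number. The deletion does not change the value to be proved, and afterwards every set of pairwise nonconsecutive edges obeys the same degree bound at all vertices. A large set of this kind contains an $r$-matching by a standard edge-coloring argument, so the theorem reduces to the case of a cycle. Alternating colorings, the Tutte--Berge Formula and the parity cases are no longer needed. We include the known short proof for a cycle, so that the only results used without proof are the textbook theorems of Borsuk--Ulam, Euler, K\H{o}nig and Vizing.

Section~\ref{secnotation} fixes the notation and proves two classical facts, one on Schrijver graphs and one on matchings. In Section~\ref{secmatching}, we first prove the main theorem. We then add an independent argument for graphs with large degrees, and close with permutation graphs.

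\section{Notation and Terminology}\label{secnotation}
Graphs are finite and simple, and $\Delta(F)$ is the maximum degree of $F$. We identify a set of edges with the subgraph it forms, and an {\it $r$-matching} is a matching with $r$ edges. The vertices $v_1,\ldots,v_n$ of $G$ are labeled so that their degrees satisfy $d_1\geq\cdots\geq d_n$. A {\it homomorphism} $F\longrightarrow F'$ is an adjacency-preserving map of the vertices; its existence implies $\chi(F)\leq\chi(F')$. A graph with no vertices has chromatic number $0$.

The {\it generalized Tur\'an number} $\ex(G,rK_2)$ is the largest number of edges in a subgraph of $G$ with no $r$-matching. Fix such a subgraph, and color each $r$-matching by one of its edges outside the subgraph. This coloring is proper, so, as observed in~\cite{AHtur},
\begin{equation}\label{upper}
\chi(\KG(G,rK_2))\leq |E(G)|-\ex(G,rK_2).
\end{equation}

\subsection{Schrijver Graphs}
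A subset of a cyclically ordered set is {\it stable} if it contains no two consecutive elements. The {\it Schrijver graph} $\SG(N,p)$ has as vertices the stable $p$-subsets of a cyclically ordered $N$-set, with disjoint sets adjacent. The proof below is the argument of B\'ar\'any~\cite{Bar} and Schrijver, with Gale's Lemma in its polynomial form; see~\cite[Section~3.5]{Mat} and~\cite{AHgale}. It uses the following form of the Borsuk--Ulam Theorem~\cite[Theorem~2.1.1]{Mat}: if $d+1$ open sets cover the sphere $S^d$, then one of them contains two antipodal points.

\begin{alphthm}[\cite{Sch}]\label{schrijver}
If $p\geq1$ and $N\geq 2p$, then $\chi(\SG(N,p))\geq N-2p+2$.
\end{alphthm}
\begin{proof}
Let $W$ consist of all $x\in\mathbb{R}^N$ with $\sum_{j=1}^N q(j)x_j=0$ for every polynomial $q$ of degree at most $2p-2$. Then $\dim W=N-2p+1$. A nonzero $x\in W$ changes sign at least $2p-1$ times, zeros being ignored. Otherwise a polynomial $q$ with one root at each sign change would have degree at most $2p-2$ and could be chosen with $q(j)x_j>0$ whenever $x_j\neq0$. Hence $x$ has $2p$ entries of alternating signs, and the positions of the $p$ positive ones form a stable set.

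Given a coloring of $\SG(N,p)$ with $N-2p+1$ colors, let $U_c$ be the set of unit vectors of $W$ that are positive on some stable $p$-set of color $c$. These open sets cover a sphere of dimension $N-2p$, so some $U_c$ contains both $x$ and $-x$. Thus two disjoint stable sets have color $c$, and the coloring is not proper.
\end{proof}

\subsection{Degrees and Matchings}
The edges of a graph $F$ can be partitioned into at most $\Delta(F)+1$ matchings (Vizing), and into $\Delta(F)$ matchings if $F$ is bipartite (K\H{o}nig); see~\cite[Section~5.3]{Die}. The next lemma follows quickly. Its second alternative is a special case of a theorem of Chv\'atal and Hanson~\cite{CH}.

\begin{alphlem}\label{matching}
Let $k$ and $h$ be nonnegative integers, and let $F$ be a graph with $\Delta(F)\leq h$ and more than $kh$ edges. If {\rm (a)} $F$ has no odd cycle of length at most $2k+1$, or {\rm (b)} $h\geq 2k+1$, then $F$ has a $(k+1)$-matching.
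\end{alphlem}
\begin{proof}
If $E(F)$ splits into at most $h$ matchings, then one of them has more than $k$ edges.

(a) If $F$ is bipartite, K\H{o}nig's Theorem gives such a splitting. Otherwise $F$ has a cycle of length at least $2k+3$, which contains a $(k+1)$-matching.

(b) Use induction on $k$, the case $k=0$ being trivial. If $\Delta(F)<h$, Vizing's Theorem gives the splitting. Otherwise let $v$ have degree $h$. Then $F-v$ has more than $(k-1)h$ edges, and hence a $k$-matching. As $h>2k$, this matching misses a neighbor $u$ of $v$, and we add the edge $uv$.
\end{proof}

\section{Matching Graphs}\label{secmatching}
\subsection{The Generalization of Schrijver's Theorem}
The following is Theorem~1 of~\cite{AH}. There, condition (iii) reads $r\leq\max\{g/2,(d_{r-1}+1)/4\}$, where $g$ is a lower bound for the odd girth. This is our condition with $4r-1$ in place of $4r-2$.

\begin{thm}\label{main}
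Let $r\geq2$, and let $G$ be a connected graph such that
\begin{enumerate}
\item[{\rm (i)}] $\{v_1,\ldots,v_{r-1}\}$ is an independent set;
\item[{\rm (ii)}] $d_{r-1}$ is even, or $d_{r-1}>d_r$;
\item[{\rm (iii)}] $G$ has no odd cycle of length less than $2r$, or $d_{r-1}\geq 4r-2$.
\end{enumerate}
Then $\chi(\KG(G,rK_2))=|E(G)|-\sum_{i=1}^{r-1}d_i$.
\end{thm}
\begin{proof}
Put $k=r-1$, $h=\lfloor d_k/2\rfloor$ and $t=|E(G)|-\sum_{i=1}^k d_i$. By (ii),
$$d_i\geq 2h\quad\text{for } i\leq k,\qquad\qquad d_i\leq 2h\quad\text{for } i>k.$$
By (iii), one of the alternatives (a), (b) of Lemma~\ref{matching} holds for all subgraphs of $G$. By (i), exactly $t$ edges avoid $v_1,\ldots,v_k$. Every $r$-matching contains one of them, and coloring it by such an edge gives $\chi(\KG(G,rK_2))\leq t$. For the reverse inequality, we may assume $t\geq1$.

If $G$ has vertices of odd degree, join all of them to one new vertex. The resulting graph is connected with all degrees even, so it has an Eulerian tour, which orders $E(G)$ cyclically. Each passage of the tour through $v_i$ pairs two edges at $v_i$. In this way the edges of $G$ at $v_i$ are split into $\lceil d_i/2\rceil$ {\it blocks}: $\lfloor d_i/2\rfloor$ pairs of consecutive edges and, if $d_i$ is odd, one single edge.

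For each $i\leq k$, keep $h$ of the pairs at $v_i$ and delete all other edges at $v_i$. By (i), these choices concern disjoint sets of edges. So the remaining subgraph $H$ of $G$ has $N=2kh+t$ edges. Give them the inherited cyclic order; a pair whose two edges survive is still consecutive. At every vertex $v_i$, the edges of $H$ lie in at most $h$ blocks: by construction if $i\leq k$, and because $d_i\leq2h$ if $i>k$. A stable set contains at most one edge of each block. Therefore
$$\Delta(H)\leq 2h,\qquad\text{and}\qquad \Delta(F)\leq h\ \text{ for every stable set } F\subseteq E(H).$$

If $t=1$, Lemma~\ref{matching}, with $2h$ in place of $h$, gives an $r$-matching in $H$, so at least one color is needed. If $t\geq2$, then $N\geq 2(kh+1)$. By Lemma~\ref{matching}, we can choose an $r$-matching inside each stable set of $kh+1$ edges of $H$. Disjoint sets receive edge-disjoint matchings, so this choice is a homomorphism
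$$\SG(N,kh+1)\longrightarrow\KG(G,rK_2).$$
Theorem~\ref{schrijver} now gives $\chi(\KG(G,rK_2))\geq N-2(kh+1)+2=t$.
\end{proof}

\noindent{\bf Remark.}
Put $D=d_1+\cdots+d_k$. The $D$ edges meeting $v_1,\ldots,v_k$ contain no $r$-matching, so Theorem~\ref{main} and~\eqref{upper} give $\ex(G,rK_2)=D$. The construction also recovers the estimates on alternating Tur\'an numbers obtained in the original proof. List the $D-2kh$ deleted edges first, and then $E(H)$ in the order of the tour, starting at the new vertex if there is one. If $D+2$ edges are colored alternately red and blue along this list, then the last $2kh+2$ of them lie in $H$ and form a red and a blue stable set. Thus both colors contain an $r$-matching. If $G$ has a vertex of odd degree, then no pair is split between the two ends of the list of $E(H)$. In this case $D+1$ alternately colored edges already include $kh+1$ edges of $H$ of one color, no two in a block, and hence an $r$-matching of that color. In the notation of~\cite{AH}, these two statements give $\ex_{salt}(G,rK_2)\leq D+1$ and $\ex_{alt}(G,rK_2)\leq D$, respectively.

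\subsection{Graphs with Large Degrees}
This subsection is a supplement and plays no part in the proof of Theorem~\ref{main}. It was conjectured in~\cite{AH} that equality holds in~\eqref{upper} for all connected graphs, but Iradmusa~\cite{Ira} and Shaebani~\cite{Sha} found counterexamples. Theorems~2--4 of~\cite{AH} prove equality for several families of large dense graphs, using embedding and factor theorems. The next result contains these evaluations of the chromatic number, though not the accompanying evaluations of the altermatic number. The idea of treating separately the color classes with a common element comes from the counting argument for Kneser graphs in~\cite{ABBCI}.

\begin{thm}\label{dense}
If $r\geq2$ and $G$ is any graph with $d_{r-1}\geq 5r^3$, then
$$\chi(\KG(G,rK_2))=|E(G)|-\ex(G,rK_2).$$
\end{thm}
\begin{proof}
By~\eqref{upper}, it suffices to rule out a proper coloring with fewer than $|E(G)|-\ex(G,rK_2)$ colors. Suppose that there is one. For each color class whose members have a common edge, delete one such edge from $G$. In each of the other classes, fix a member $M$ and, for each $e\in M$, a member $M_e$ with $e\notin M_e$. Declare $e$ and $f$ to be {\it in conflict} whenever $e\in M$ and $f\in M_e$. Every member of the class contains some $e\in M$ and some $f\in M_e$, and so contains a conflict. If there are $\ell$ classes of this second kind, there are at most $r^2\ell$ conflicting pairs. Hence at most $\ell$ edges have $2r^2$ or more conflicts; delete these as well.

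We have deleted no more edges than there are colors. So the remaining graph $F$ has more than $\ex(G,rK_2)$ edges, each with fewer than $2r^2$ conflicts, and every $r$-matching of $F$ contains a conflict. We reach a contradiction by building one that does not.

Put $k=r-1$, and call a vertex {\it large} if its degree in $F$ is at least $2r^3$. Let $S$ consist of $k$ large vertices, or of all of them if there are fewer than $k$, and put $s=|S|$. Extend $S$ to a $k$-set $T$ using vertices among $v_1,\ldots,v_k$. Put $b=4r^3+2r^2$. In $G$, each added vertex has at least $5r^3-(r-2)\geq b$ neighbors outside $T$. Since at most $\ex(G,rK_2)$ edges of $G$ meet $T$, the graph $F-S$ has more than $(k-s)b$ edges.

It follows that $F-S$ has a conflict-free matching of size $k-s+1=r-s$. If $s=k$, any edge will do. If $s<k$, then $F-S$ has no large vertex, so each of its edges meets or conflicts with fewer than $b$ of its edges, itself included, and we choose greedily.

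Finally, add an edge $vu$ of $F$ for each $v\in S$ in turn. Requiring $u$ to be uncovered and outside $S$ excludes at most $2k$ edges at $v$. Conflicts with the edges already chosen exclude at most $2kr^2$ more. As $2k(r^2+1)<2r^3$, a choice is always available, and we end with a conflict-free $r$-matching.
\end{proof}

\subsection{Permutation Graphs}
The {\it permutation graphs} of~\cite{AH} are the graphs $\KG(K_{m,n},rK_2)$. Their chromatic number was determined there for even $m$ and for sufficiently large $m$. We recover both results, the second with an explicit threshold.

\begin{cor}
Let $m\geq n\geq r\geq2$. If $m$ is even or $m\geq5r^3$, then
$$\chi(\KG(K_{m,n},rK_2))=m(n-r+1).$$
\end{cor}
\begin{proof}
Take $v_1,\ldots,v_{r-1}$ in the part of size $n$, so that each has degree $m$. The edges at these vertices, together with Lemma~\ref{matching}(a), show that $\ex(K_{m,n},rK_2)=(r-1)m$. Apply Theorem~\ref{main} if $m$ is even, and Theorem~\ref{dense} if $m\geq5r^3$.
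\end{proof}

\end{document}
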